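\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Sn}{{\mathfrak S}}
\newcommand{\In}{{\mathfrak I}}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[Monotone subsequences and the rows of a determinant]
{Counting permutations with no long monotone subsequence\\
by integrating the rows of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-page proof, starting from the definitions, of Gessel's
formula for permutations whose ascending subsequences have length at
most $m$. We replace permutations by words of real numbers, and
counting by computing a volume. Deleting the first letter gives an
integral recurrence for this volume. A determinant satisfies the same
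recurrence, because the unwanted boundary terms have two equal rows or
a zero row. No tableaux are involved.

The same computation counts involutions with no long descending
subsequence, by length and number of fixed points.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A subsequence of a permutation, or of any sequence of real numbers, is
\emph{ascending} if it increases strictly, and \emph{descending} if it
decreases strictly. Fix $m\ge1$. Let $\Sn^{(m)}$ be the set of
permutations, of any length $n\ge 0$, that have no ascending
subsequence of length $m+1$. We write $|\tau|$ for the length of
$\tau$. For $k\in\mathbb Z$, let
\[
I_k=I_{-k}=\sum_{n\ge\max(0,-k)}\frac{t^{2n+k}}{n!\,(n+k)!}.
\]
The subject of this paper is the following theorem of Gessel, on which
the asymptotic analysis of~\cite{bdj} rests.

\begin{Theorem}[\cite{gessel}]\label{thm:p}
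For all $m\ge1$,
\[
\sum_{\tau\in\Sn^{(m)}}\frac{t^{2|\tau|}}{|\tau|!^2}
=\det\left(I_{i-j}\right)_{1\le i,j\le m}.
\]
\end{Theorem}

Most proofs have two stages. The first one constructs the
Robinson--Schensted bijection and shows that the longest ascending
subsequence has the length of the first row of the
tableaux~\cite{schensted}. The second one counts pairs of tableaux.
This can be done with the Jacobi--Trudi and Cauchy--Binet
formulas~\cite{gessel}, with lattice walks and
reflections~\cite{gww,novak}, or with constant terms~\cite{xin}.

Proofs without the bijection are known as well. Gessel, Weinstein and
Wilf~\cite{gww} gave one by a direct sign-reversing involution on
lattice walks. Bousquet-M\'elou~\cite{mbm} started from the insertion
of the largest entry, and solved the resulting functional equation by
a signed sum over the symmetric group, followed by a delicate
extraction from iterated Laurent series. An expression of the same
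series as a Fredholm determinant was derived without tableaux by
Johansson~\cite[Remark~2.8]{johansson}, through a limit of last
passage percolation, and by Matetski, Quastel and Remenik~\cite{mqr},
as a special case of their solution of the polynuclear growth model.

Like the proof of~\cite{mbm}, ours builds permutations one entry at a
time, but the entries are real numbers. Take $m=2$ for instance. For
$0\le x_1\le x_2$, let $V_n(x_1,x_2)$ be the volume of the set of
sequences in $(0,x_2]^n$ that have no ascending subsequence of
length~$3$, and whose entries larger than $x_1$ decrease. According to
whether the first entry $y$ lies below or above $x_1$, one finds
\[
V_{n+1}(x_1,x_2)=\int_0^{x_1}V_n(y,x_2)\,dy+\int_{x_1}^{x_2}V_n(x_1,y)\,dy .
\]
Thus $V_0=1$, $V_1=x_2$, $V_2=x_1x_2+(x_2^2-x_1^2)/2$, and
$V_3(1,1)=5/3!$ accounts for the five permutations of length $3$ other
than $123$. Each integral acts on a single variable. This suggests
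looking for a determinant whose $i$th row involves $x_i$ and no other
$x_j$. Such a determinant exists for every $m$. It is checked in a few
lines, and setting all the $x_i$ equal to $t$ turns it into the
determinant of Theorem~\ref{thm:p}.

This is the sense in which the proof is simpler than those listed
above. It needs no bijection, sign-reversing involution, summation over
shapes, coefficient extraction or passage to a limit. It uses only the
integration of polynomials and the fact that a determinant is
multilinear and alternating.

The ingredients have a history. The rule ``replace $x_i$ by $y$'' is
patience sorting, or Hammersley's process~\cite{hammersley,ad95,ad99},
and is a continuous form of the generating tree used in~\cite{mbm}.
Determinants whose rows are successive derivatives or differences
describe other particle systems, as shown by Sch\"utz~\cite{schutz},
Warren~\cite{warren}, Dieker and Warren~\cite{dw} and
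Johansson~\cite{johansson}. The cancellation of boundary terms by equal
rows is borrowed from this literature. The work closest to ours
is~\cite{johansson}, where this cancellation leads to a Toeplitz
determinant whose order is the width of a lattice, rather than the
bound $m$. Checking a determinant against a backward evolution equation
is the strategy of~\cite{mqr}; see~\cite{cz} for a Pfaffian analogue in
a half-space. Our contribution is to apply these ideas to Hammersley's
process with exactly $m$ particles, where they give Gessel's
determinant directly. We do not know of an earlier proof along these
lines.

\medskip
The method also yields the two other theorems of~\cite{mbm}. Let
$\In^{(m)}$ be the set of involutions with no descending subsequence of
length $m+1$, and let $\fix(\tau)$ be the number of fixed points of
$\tau$. The first result goes back to Gordon~\cite{gordon}, Bender and
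Knuth~\cite{bk} and Gessel~\cite{gessel}.

\begin{Theorem}\label{thm:i}
For all $m\ge 1$,
\[
\sum_{\tau\in\In^{(m)}}\frac{t^{|\tau|}}{|\tau|!}=
\begin{cases}
e^t\det\left(I_{i-j}-I_{i+j}\right)_{1\le i,j\le\ell}
   &\text{if } m=2\ell+1,\\[1mm]
\det\left(I_{i-j}+I_{i+j-1}\right)_{1\le i,j\le\ell}
   &\text{if } m=2\ell.
\end{cases}
\]
\end{Theorem}

The second one comes from an identity of Goulden~\cite{goulden}.

\begin{Theorem}\label{thm:f}
For all $m\ge1$ and $p\ge0$,
\[
\sum_{\substack{\tau\in\In^{(m)}\\ \fix(\tau)=p}}\frac{t^{|\tau|}}{|\tau|!}=
\begin{cases}
\dfrac{t^p}{p!}\det\left(I_{i-j}-I_{i+j}\right)_{1\le i,j\le\ell}
   &\text{if } m=2\ell+1,\\[3mm]
\det\left(A_{i,j}\right)_{1\le i,j\le\ell}
   &\text{if } m=2\ell,
\end{cases}
\]
where $A_{1,j}=I_{p+\ell-j}-I_{p+\ell+j}$, and
$A_{i,j}=I_{i+j-1}-I_{i-j-1}$ for $i\ge2$.
\end{Theorem}

The equations are established in Section~\ref{sec:eq}. They are solved
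in Section~\ref{sec:perm} for permutations and in Section~\ref{sec:inv}
for involutions. The whole proof of Theorem~\ref{thm:p} consists of
Sections~\ref{sec:eq-p} and~\ref{sec:perm}. In Section~\ref{sec:final}
we compute one more generating function, which was asked for
in~\cite{mbm}.

\medskip
We use the following notation. Series are formal power series with
coefficients in $\mathbb Q$ or $\mathbb Q[s]$, and are differentiated
and integrated term by term. The determinant with rows $v_1,\dots,v_m$
is written $\det(v_1,\dots,v_m)$. If $x=(x_1,\dots,x_m)$, then
$x^{i,y}$ denotes $x$ with its $i$th entry replaced by $y$. For a
function or series $P(x)$, which may involve other variables, we set
\[
(J_aP)(x)=\int_a^{x_1}P(x^{1,y})\,dy
+\sum_{i=2}^m\int_{x_{i-1}}^{x_i}P(x^{i,y})\,dy .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real words and functional equations}\label{sec:eq}

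\subsection{Permutations avoiding $12\cdots m(m+1)$}\label{sec:eq-p}

A \emph{word} is a finite sequence of positive real numbers. Let
$L_a(w)$ be the largest length of an ascending subsequence of the word
$w$ made of letters larger than $a$. A \emph{label} is a tuple
$x=(x_1,\dots,x_m)$ such that $0\le x_1\le\dots\le x_m$. With the
convention $x_0=0$, we say that $w$ \emph{fits} $x$ if
\[
L_{x_k}(w)\le m-k\qquad\text{for } 0\le k\le m.
\]
For $k=0$, this forbids ascending subsequences of length $m+1$. For
$k=m$, it forbids letters larger than $x_m$. When $x_1=\dots=x_m$,
nothing else is forbidden.

\begin{Lemma}\label{lem:step}
Let $x$ be a label and let $x_{i-1}<y\le x_i$. The word $yw$ fits $x$
if and only if $w$ fits $x^{i,y}$.
\end{Lemma}

\begin{proof}
The number $L_{x_k}(yw)$ equals $L_{x_k}(w)$ if $k\ge i$, and
$\max\left(L_{x_k}(w),\,1+L_y(w)\right)$ if $k<i$. Hence $yw$ fits $x$
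if and only if $w$ fits $x$ and $L_y(w)\le m-i$. Since $y\le x_i$, this
new condition implies the condition $L_{x_i}(w)\le m-i$, and thus
replaces it.
\end{proof}

Let $V_n(x)$ be the volume of the set of words of length $n$ that fit
$x$, with $V_0=1$, and let
\[
V(x;t)=\sum_{n\ge0}V_n(x)\frac{t^n}{n!}.
\]

\begin{Proposition}\label{prop:eq-p}
The $V_n$ are polynomials, and $V$ is the only series such that
\begin{equation}\label{eq:p}
\partial_tV=J_0V,\qquad V(x;0)=1 .
\end{equation}
Moreover, $V(t,\dots,t;t)=\sum_{\tau\in\Sn^{(m)}}t^{2|\tau|}/|\tau|!^2$.
\end{Proposition}

\begin{proof}
Integrating over the first letter and applying Lemma~\ref{lem:step}
gives $V_{n+1}=J_0V_n$. This recurrence determines the $V_n$ from
$V_0=1$, shows that they are polynomials, and is equivalent
to~\eqref{eq:p}. The words of $(0,t]^n$ whose letters are in the same
relative order as a given permutation form a simplex of volume
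$t^n/n!$, and words with a repeated letter have volume $0$. So each
permutation of length $n$ in $\Sn^{(m)}$ contributes $t^n/n!$ to
$V_n(t,\dots,t)$, and the others contribute nothing.
\end{proof}

\subsection{Involutions avoiding $(m+1)m\cdots21$}\label{sec:eq-i}

Write the cycles of an involution as pairs $(a,b)$ with $a\le b$, so
that fixed points are the pairs $(a,a)$. A \emph{$k$-nesting} consists
of $k$ cycles such that
\[
a_k<\dots<a_1\le b_1<\dots<b_k .
\]
If all cycles are listed by decreasing $a$, nestings correspond to
ascending subsequences in the word formed by the $b$'s. The next lemma
is well known (see for instance~\cite[Sec.~2.2]{mbm}).

\begin{Lemma}\label{lem:nest}
An involution belongs to $\In^{(2\ell)}$ if and only if it has no
$(\ell+1)$-nesting. It belongs to $\In^{(2\ell+1)}$ if and only if it
has no $(\ell+1)$-nesting made of $2$-cycles.
\end{Lemma}

\begin{proof}
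The elements of an $(\ell+1)$-nesting carry a descending subsequence.
Its length is $2\ell+1$ if the nesting contains a fixed point, and
$2\ell+2$ otherwise. Conversely, a descending subsequence of $\tau$ of
length $2\ell+1$ has either $\ell+1$ positions $i$ with $\tau(i)\ge i$,
or $\ell+1$ positions with $\tau(i)\le i$. In both cases, the cycles
through these positions form an $(\ell+1)$-nesting. A descending
subsequence of length $2\ell+2$ contains at most one fixed point, so
the same argument applies to $2\ell+1$ of its positions that are not
fixed.
\end{proof}

In the odd case the fixed points are therefore unconstrained, and it
will be enough to treat $m=2\ell$, with $\ell\ge1$. For the rest of
this subsection labels have $\ell$ entries, and ``fits'' and $J_a$ are
defined with $\ell$ in place of $m$.

A \emph{diagram} is a sequence $(a_1,b_1),\dots,(a_k,b_k)$ of $k\ge0$
pairs of real numbers, with $a_1>\dots>a_k>0$ and $b_r\ge a_r$ for all
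$r$. A pair is a \emph{loop} if $b_r=a_r$, and an \emph{arc} otherwise.
A diagram with $p$ loops and $q$ arcs has $n=p+2q$ free coordinates,
and we call $n$ its \emph{size}. The diagrams with loops and arcs in
prescribed positions form an open subset of $\mathbb R^n$, on which we
use Lebesgue measure multiplied by $s^p$.

For $0\le t\le x_1\le\dots\le x_\ell$, let $W_n(x;t)$ be the total
measure of the diagrams of size $n$ such that $a_r<t$ for all $r$, and
$b_1\cdots b_k$ fits $x$. Thus $W_0=1$. Let $W=\sum_{n\ge0}W_n$.

\begin{Proposition}\label{prop:eq-i}
Each $W_n$ is a homogeneous polynomial of degree $n$ in
$x_1,\dots,x_\ell,t$. Whether $s$ is an indeterminate or a number, $W$
is the only series such that
\begin{equation}\label{eq:i}
\partial_tW=J_tW+s\,W(t,x_2,\dots,x_\ell;t),\qquad W(x;0)=1 .
\end{equation}
Moreover,
$W(t,\dots,t;t)=\sum_{\tau\in\In^{(2\ell)}}s^{\fix(\tau)}\,t^{|\tau|}/|\tau|!$.
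\end{Proposition}

\begin{proof}
Integrate over the first pair $(a,y)$. We have $0<a<t\le x_1$, and
either $y=a$ (a loop) or $a<y\le x_\ell$ (an arc). The other pairs form
a diagram with all $a_r<a$. By Lemma~\ref{lem:step}, for $n\ge1$ and
with $W_{-1}=0$,
\[
W_n(x;t)=\int_0^t\Big(s\,W_{n-1}(x^{1,a};a)+(J_aW_{n-2})(x;a)\Big)\,da .
\]
By induction, $W_n$ is a homogeneous polynomial of degree $n$. A series
satisfies~\eqref{eq:i} if and only if its constant term is $1$ and its
homogeneous components obey this recurrence. This proves the second
statement.

Now take $x=(t,\dots,t)$. The diagrams being measured are those with
coordinates in $(0,t)$ and no $(\ell+1)$-nesting, up to a null set.
Almost all of them have $n$ distinct free coordinates. Replacing these
by their ranks gives the cycles of an involution, which lies in
$\In^{(2\ell)}$ by Lemma~\ref{lem:nest}. The diagrams giving a
prescribed $\tau\in\In^{(2\ell)}$ of length $n$ form a simplex of
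measure $s^{\fix(\tau)}t^n/n!$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Permutations with no long ascending subsequence}\label{sec:perm}

\subsection{Integrating the rows of a determinant}

\begin{Lemma}\label{lem:rows}
Let $r_0(y),\dots,r_m(y)$ be row vectors of length $m$, whose entries
are series in $y$ and $t$, such that
\begin{equation}\label{eq:ladder}
\partial_t\,r_i=r_{i-1}\quad\text{and}\quad
\partial_y\,r_{i-1}=r_i\qquad\text{for } 1\le i\le m.
\end{equation}
Then $D=\det\big(r_1(x_1),\dots,r_m(x_m)\big)$ satisfies
\[
\partial_tD=J_aD+\det\big(r_0(a),r_2(x_2),\dots,r_m(x_m)\big).
\]
\end{Lemma}

\begin{proof}
Let $D_i[v]$ be the determinant $D$ with its $i$th row replaced by $v$.
By the product rule, $\partial_tD=\sum_iD_i[r_{i-1}(x_i)]$. The
variable $x_i$ occurs in the $i$th row only, and $r_{i-1}$ is a
primitive of $r_i$. Hence the $i$th integral in $J_aD$ equals
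\[
D_i[r_{i-1}(x_i)]-D_i[r_{i-1}(x_{i-1})],
\]
where $x_0$ now stands for $a$. For $i\ge2$ the second determinant
vanishes, as its rows $i-1$ and $i$ are equal. Summing over $i$ gives
$J_aD=\partial_tD-D_1[r_0(a)]$.
\end{proof}

\subsection{Determinantal expression of the series}

For $k\in\mathbb Z$, let
\[
f_k(y)=\sum_{\substack{u,v\ge0\\ v-u=k}}\frac{t^u\,y^v}{u!\,v!}.
\]
One reads off from this sum that
\[
\partial_tf_k=f_{k+1},\qquad \partial_yf_k=f_{k-1},\qquad f_k(t)=I_k,
\qquad f_k(0)=0\ \text{ if } k>0,
\]
and that, at $t=0$, we have $f_0=1$ and $f_k=0$ for $k<0$.

\begin{Proposition}\label{prop:sol-p}
We have $V(x;t)=\det\big(f_{j-i}(x_i)\big)_{1\le i,j\le m}$.
\end{Proposition}

\begin{proof}
Call this determinant $D$. The rows $r_i=(f_{j-i})_{1\le j\le m}$
satisfy~\eqref{eq:ladder}, and $r_0(0)=0$. Lemma~\ref{lem:rows} with
$a=0$ gives $\partial_tD=J_0D$. At $t=0$ the matrix is upper triangular
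with ones on the diagonal, so $D(x;0)=1$. By
Proposition~\ref{prop:eq-p}, $D=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Set $x_1=\dots=x_m=t$, and use the last statement of
Proposition~\ref{prop:eq-p}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Involutions with no long descending subsequence}\label{sec:inv}

\subsection{The boundary condition}

For permutations, the rows had to satisfy $r_0(0)=0$. For involutions,
only this condition changes.

\begin{Proposition}\label{prop:sol-i}
Let $r_0,\dots,r_\ell$ be rows of length $\ell$
satisfying~\eqref{eq:ladder}, with $\ell$ in place of $m$. Assume that
$r_0(t)=s\,r_1(t)$, and that at $t=0$ the matrix with rows
$r_1,\dots,r_\ell$ is upper triangular with ones on the diagonal. Then
\[
\sum_{\tau\in\In^{(2\ell)}}s^{\fix(\tau)}\frac{t^{|\tau|}}{|\tau|!}
=\det\big(r_1(t),\dots,r_\ell(t)\big).
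\]
\end{Proposition}

\begin{proof}
Let $D=\det(r_1(x_1),\dots,r_\ell(x_\ell))$, and set $a=t$ in the
identity of Lemma~\ref{lem:rows}. Its last term becomes
$s\,D(t,x_2,\dots,x_\ell;t)$. Since $D(x;0)=1$, the series $D$
satisfies~\eqref{eq:i}. We conclude by Proposition~\ref{prop:eq-i}.
\end{proof}

Suitable rows are found by the method of images, that is, by using the
symmetry $I_k=I_{-k}$.

\subsection{The number of fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Let $m=2\ell$. For $i\ge0$, define
\[
d_i=\big(f_{j-i}-f_{-j-i}\big)_{1\le j\le\ell},\qquad
r_i=\sum_{p\ge0}s^p\,d_{i+p}.
\]
The sum converges formally, because all terms of $f_k$ have total
degree at least $|k|$. The rows $d_i$ satisfy the
relations~\eqref{eq:ladder} for all $i\ge1$, hence so do the $r_i$.
Furthermore,
\[
r_i-s\,r_{i+1}=d_i\qquad\text{and}\qquad
d_i(t)=\big(I_{i-j}-I_{i+j}\big)_{1\le j\le\ell}.
\]
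In particular $d_0(t)=0$, that is, $r_0(t)=s\,r_1(t)$. At $t=0$, the
$j$th entry of $r_i$ is $0$ if $j<i$ and $1$ if $j=i$. Thus
Proposition~\ref{prop:sol-i} applies. In the determinant it provides,
subtract $s$ times row $i+1$ from row $i$, for $i=1,\dots,\ell-1$ in
this order. The rows become $d_1(t),\dots,d_{\ell-1}(t),r_\ell(t)$, so
the coefficient of $s^p$ is
\begin{equation}\label{eq:fixed}
\det\big(d_1(t),\dots,d_{\ell-1}(t),d_{\ell+p}(t)\big).
\end{equation}
The matrix $A$ has rows $d_{\ell+p}(t),-d_1(t),\dots,-d_{\ell-1}(t)$.
The cyclic shift of the rows and the changes of sign each contribute
$(-1)^{\ell-1}$, so $\det A$ equals~\eqref{eq:fixed}.

Now let $m=2\ell+1$. If $\ell=0$, only identity permutations are
counted and the result is clear. Otherwise, by Lemma~\ref{lem:nest}, an
involution of length $n$ in $\In^{(2\ell+1)}$ with $p$ fixed points is
given by one of the $\binom np$ choices for these points, together with
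an involution of $\In^{(2\ell)}$ of length $n-p$ without fixed points.
The generating function is thus $t^p/p!$ times the case $p=0$
of~\eqref{eq:fixed}, as claimed.
\end{proof}

\subsection{The length generating function}

\begin{proof}[Proof of Theorem~\ref{thm:i}]
For odd $m$, sum the formula of Theorem~\ref{thm:f} over $p$. For
$m=2\ell$, take $s=1$ and
\[
r_i=\big(f_{j-i}+f_{1-j-i}\big)_{1\le j\le\ell}.
\]
These rows satisfy~\eqref{eq:ladder}, and both $r_0(t)$ and $r_1(t)$
have $j$th entry $I_j+I_{j-1}$. For $i,j\ge1$ the term $f_{1-j-i}$
vanishes at $t=0$, which gives the triangularity condition.
Proposition~\ref{prop:sol-i} now yields
$\det(I_{i-j}+I_{i+j-1})_{1\le i,j\le\ell}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}\label{sec:final}

Theorem~\ref{thm:p} uses Proposition~\ref{prop:sol-p} only when all the
$x_i$ are equal. Here is an application of the general case. Let
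$\tilde\Sn^{(m)}$ consist of the permutations $\tau\in\Sn^{(m)}$ of
length at least $m$ such that $\tau^{-1}(1)<\dots<\tau^{-1}(m)$. Garsia
and Goupil~\cite{gg} counted those of length at most $2m$, and
Bousquet-M\'elou~\cite[Sec.~6]{mbm} suggested looking for an explicit
generating function covering all lengths. The answer is a determinant
that also arises, from pairs of tableaux, in the work of
Novak~\cite{novak}.

\begin{Proposition}
For all $m\ge1$,
\[
\sum_{\tau\in\tilde\Sn^{(m)}}\frac{t^{2|\tau|-m}}{|\tau|!\,(|\tau|-m)!}
=\det\left(I_{j-i+1}\right)_{1\le i,j\le m}.
\]
\end{Proposition}

\begin{proof}
Taking inverses, we may count instead the permutations of $\Sn^{(m)}$
whose first $m$ entries increase. Let $c_n$ be the number of those of
length $m+n$. If $0<x_1<\dots<x_m\le z$, then $m$ applications of
Lemma~\ref{lem:step} show that the word $x_1\cdots x_mw$ fits
$(z,\dots,z)$ if and only if $w$ fits $x$. Therefore
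\[
\sum_{n\ge0}c_n\frac{z^{m+n}}{(m+n)!}\,\frac{t^n}{n!}
=\int_{0<x_1<\dots<x_m\le z}\det\big(r_1(x_1),\dots,r_m(x_m)\big)\,dx,
\]
with $r_i=(f_{j-i})_{1\le j\le m}$. As in the proof
of~\cite[Thm.~2.2]{johansson}, integrate over $x_m,x_{m-1},\dots,x_1$
in turn. The integration over $x_i$ changes row $i$ into
$r_{i-1}(z)-r_{i-1}(x_{i-1})$, with $x_0=0$. The second term can be
dropped, since it is the previous row if $i\ge2$, and is zero if $i=1$.
We are left with $\det(r_0(z),\dots,r_{m-1}(z))$, and it remains to set
$z=t$.
\end{proof}

For $m=2$, this gives $I_1^2-I_0I_2=t^2/2+t^4/3+5t^6/48+\cdots$, that
is, $1$, $2$ and $5$ permutations of lengths $2$, $3$ and $4$.

\end{document}
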